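\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage[margin=28mm]{geometry}
\usepackage[shortlabels]{enumitem}
\setlist{topsep=0.5ex,itemsep=0.3ex,parsep=0ex}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\defn}[1]{\emph{#1}}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Optimal Clustered 3-Colouring of Graphs on Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Linial, Matou\v{s}ek, Sheffet and Tardos [2008] showed that every $n$-vertex planar graph has a 3-colouring whose monochromatic components have $O(n^{1/2})$ vertices. Dujmovi\'c, Morin, Norin and Wood [2025] lowered the exponent to $4/9$. We lower it to $1/3$, which matches the lower bound of Kleinberg, Motwani, Raghavan and Venkatasubramanian [1997] and so settles the problem. The proof works on every surface: each $n$-vertex graph of Euler genus $g$ has a 3-colouring whose monochromatic components have $O(n^{1/3}+g)$ vertices. This is optimal up to an absolute constant factor for all $n\geq g$.
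\end{abstract}

Four colours are enough to colour a planar graph properly. How close to a proper colouring can one get with three? The usual measure of closeness is clustering\footnote{A \defn{$t$-colouring} gives each vertex one of $t$ colours; adjacent vertices may get the same colour. A \defn{monochromatic component} is a component of the subgraph induced by one colour class. A colouring has \defn{clustering} $c$ if no monochromatic component has more than $c$ vertices. See \citet{Wood18} for a survey.}. \citet{KMRV97} showed that with three colours the clustering must grow with the number of vertices.

\begin{thm}[\citealp{KMRV97}]\label{PlanarLower}
For every integer $c\geq 1$ there is a planar graph with at most $4c^3$ vertices that has no 3-colouring with clustering $c$.
\end{thm}

\citet{LMST08} determined the answer for two colours: $n$-vertex planar graphs have 2-colourings with clustering $O(n^{2/3})$, and this is tight. For three colours they proved the bound $O(n^{1/2})$, leaving open where between $1/3$ and $1/2$ the true exponent lies. Much later work concerned graphs of bounded degree, where the clustering does not depend on $n$ \citep{EJ14,DEMWW22}. To our knowledge, the best previous bound for all planar graphs is the following.

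\begin{thm}[\citealp{DMNW25}]\label{Previous}
Every $n$-vertex planar graph has a 3-colouring with clustering $O(n^{4/9})$.
\end{thm}

We close the gap between Theorems~\ref{PlanarLower} and~\ref{Previous}.

\begin{thm}\label{Planar}
Every $n$-vertex planar graph has a 3-colouring with clustering $O(n^{1/3})$.
\end{thm}

Theorem~\ref{Planar} is the case $g=0$ of a result for all surfaces\footnote{A sphere with $h$ handles and $c$ cross-caps has \defn{Euler genus} $2h+c$. The \defn{Euler genus} of a graph is the least Euler genus of a surface in which it embeds. We use \citet{MT01} for standard facts about embeddings.}. All constants hidden by $O(\cdot)$ in this paper are absolute.

\begin{thm}\label{Surface}
Every $n$-vertex graph of Euler genus $g$ has a 3-colouring with clustering $O(n^{1/3}+g)$.
\end{thm}

Neither term can be improved.

\begin{thm}\label{SurfaceLower}
There is a constant $\varepsilon>0$ such that for all integers $n\geq 1$ and $0\leq g\leq n$, some $n$-vertex graph of Euler genus at most $g$ has no 3-colouring with clustering $\varepsilon(n^{1/3}+g)$.
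\end{thm}

\citet{DHM26} recently studied clustered 3-colourings of graphs that exclude a fixed minor. The exponent $1/3$ is not attainable in that generality. Indeed, \citet{LMST08} constructed planar graphs on $O(c^{3/2})$ vertices with no 2-colouring of clustering $c$. Joining a new vertex to every vertex in $c$ copies of such a graph gives a $K_6$-minor-free graph on $O(c^{5/2})$ vertices with no 3-colouring of clustering $c$.

Our starting point is the proof of the product structure theorem for surfaces by \citet{DHHW22}. They cut the surface open to a disc along vertical paths, treat the whole boundary of the disc as a single object from which the spanning tree hangs, and divide the disc using the tripods of \citet{DJMMUW20}. We do the same, except that we regrow the tree from the whole boundary after every cut. This keeps the cuts far from each other, except near a few junctions.

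With $k\approx n^{1/3}$, we stop cutting when each piece has at most $k^2$ vertices. The cuts are coloured 1 and 3, with colour 1 on all the junctions. Inside a piece we also use mostly 1 and 3, and spend colour 2 on a separator of size $O(k)$. This fails only at vertices that see both colours on the cuts. Such vertices are confined to small discs, inside which colours 2 and 3 can exchange roles (Lemma~\ref{Lens}).

Several other ingredients are borrowed. Reserving a colour for a separator goes back at least to \citet{LMST08}, and is refined by \citet{DMNW25}. Balanced cuts along breadth-first paths come from \citet{LT79}, and tree--cotree decompositions of surfaces from \citet{Eppstein03}. The use of layers in Lemma~\ref{TwoColours} is in the spirit of \citet{Baker94}.

\section{Proofs}

Graphs are finite and simple, and $k$ is always a positive integer. We use two standard facts about treewidth\footnote{A \defn{tree-decomposition} of $G$ assigns a bag $B_t\subseteq V(G)$ to each node $t$ of a tree, so that the ends of each edge share a bag, and the nodes whose bags contain a given vertex form a non-empty subtree. The \defn{treewidth} of $G$ is the least $w$ such that $G$ has a tree-decomposition whose bags have at most $w+1$ vertices.}.

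\begin{lem}[\citealp{RS84}]\label{Radius}
Every planar graph of radius at most $r$ has treewidth at most $3r+1$.
\end{lem}

\begin{lem}\label{Separator}
Every $m$-vertex graph $H$ of treewidth at most $w$ has a set $S$ of at most $(w+1)m/k$ vertices such that each component of $H-S$ has at most $k$ vertices.
\end{lem}

\begin{proof}
We may assume that $m>k$. Root a tree-decomposition with bags of size at most $w+1$, and let $V_t$ be the union of the bags at $t$ and its descendants. Choose a deepest node $t$ with $|V_t|>k$. Each component of $H-B_t$ that meets $V_t$ lies in $V_{t'}$ for some child $t'$ of $t$, so it has at most $k$ vertices. Put $B_t$ into $S$ and apply induction to $H-V_t$.
\end{proof}

Until the end of Lemma~\ref{Main}, let $G$ be an $n$-vertex simple triangulation of a surface $\Sigma$ of Euler genus $g$. We call the faces of $G$ \defn{triangles}, and we measure distances in $G$. The \defn{faces} of a subgraph $K$ of $G$ are the components of $\Sigma\setminus K$. We say that $K$ is \defn{cellular} if all its faces are open discs. For a face $F$ of $K$, let $V(F)$ be the set of vertices of $G$ that lie in $F$.

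Let $K$ be a connected subgraph of $G$. A \defn{$K$-forest} is obtained by joining each vertex $v\notin V(K)$ to one neighbour, its \defn{parent}, that is closer to $V(K)$ than $v$ is. The \defn{vertical path} from a vertex follows parents until it reaches $K$. A \defn{tripod extension} of $K$ is obtained by choosing a $K$-forest and some vertices of one triangle, and then adding to $K$ the vertical paths from these vertices and the edges between these vertices. A \defn{skeleton with $s$ steps} is a graph $K=K_s$, where $K_0$ is a single vertex (the \defn{root}) and each $K_i$ is a tripod extension of $K_{i-1}$. Each step uses its own forest.

\begin{lem}\label{Skeleton}
For every $q\geq 1$, the graph $G$ has a cellular skeleton $K$ with at most $g+2n/q$ steps such that $|V(F)|\leq q$ for every face $F$ of $K$.
\end{lem}

\begin{proof}
Given a connected subgraph $K$ and a $K$-forest $T$, let $D$ be the spanning subgraph of the dual of $G$ formed by the edges dual to $E(G)\setminus E(K\cup T)$. Adding a pendant edge to a subgraph does not split a face. Hence the components of $D$ correspond to the faces of $K$.

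The first $g$ steps cut $\Sigma$ open to a disc. We maintain that $K_i$ has exactly one face and $|E(K_i)|=|V(K_i)|-1+i$. This holds for $i=0$. Suppose it holds for some $i\leq g$, and define $T$ and $D$ from $K_i$. Say $G$ has $f$ triangles. Then $D$ is connected and has $f$ vertices. By Euler's formula,
\[
|E(D)|=|E(G)|-(n-1+i)=f-1+(g-i).
\]
If $i<g$, choose an edge $uv$ of $G$ whose dual lies on a cycle of $D$. Obtain $K_{i+1}$ by adding $uv$ and the vertical paths from $u$ and $v$. Deleting the dual of $uv$ leaves $D$ connected, so $K_{i+1}$ has one face, and the edge count is as required. If $i=g$ then $D$ is a tree, so the face of $K_g$ is an open disc. Every later skeleton is connected and contains $K_g$, and is therefore cellular.

Now suppose that the current skeleton $K$ has a face $F$ with $m:=|V(F)|>q$. Choose a $K$-forest $T$. Since $F\setminus T$ is an open disc containing no vertex, the component $D_F$ of $D$ corresponding to $F$ is a tree. Assign each vertex in $V(F)$ to one triangle incident with it. The tree $D_F$ has a node $\tau$ such that at most $m/2$ vertices are assigned to each component of $D_F-\tau$. Perform the tripod extension that uses all three vertices of $\tau$.

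Let $uv$ be an edge of $\tau$ whose dual is in $D_F$. The edge $uv$ and the vertical paths from $u$ and $v$ separate $F$, and no other edge of $D_F$ crosses them. So each new face is either $\tau$ or is made of triangles from a single component of $D_F-\tau$. Hence each new face contains at most $m/2$ vertices. The faces other than $F$ do not change.

Repeat this until no face contains more than $q$ vertices. We claim that a face with $m>q$ vertices causes at most $2m/q-1$ steps in total. Let $m_1,\dots,m_j$ be the sizes of those new faces that still contain more than $q$ vertices. By induction, the number of steps is at most $1+\sum_{i=1}^j(2m_i/q-1)$. This is at most $2m/q-1$: for $j\leq 1$ because $m>q$ and $m_i\leq m/2$, and for $j\geq 2$ because $\sum_i m_i\leq m$. The lemma follows.
\end{proof}

Next we divide a skeleton into a set $X$, which will get colour 1, and a set $W$, which will get colour 3.

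\begin{lem}\label{SkeletonColouring}
Let $K$ be a skeleton with $s$ steps such that $|V(F)|\leq k^2$ for every face $F$. Then $V(K)$ is the disjoint union of sets $X_0,X_1,W$ with the following properties. Here $X:=X_0\cup X_1$, and a pair $(x,w)\in X\times W$ is \defn{close} if $\dist(x,w)\leq 2$.
\begin{enumerate}[(a)]
\item $|X_0|\leq 300(s+1)$, and each component of $G[X]$ lies in $X_0$ or has at most three vertices.
\item Each face of $K$ contains at most $21k$ vertices with a neighbour in $X_1$.
\item Each component of $G[W]$ has at most $15k$ vertices.
\item Both vertices of a close pair have degree at most $2$ in $K$. Each vertex of $X$ is in at most $12$ close pairs, and each component of $G[W]$ meets at most $144$ close pairs.
\end{enumerate}
\end{lem}

\begin{proof}
A vertex $v\in V(K_i)\setminus V(K_{i-1})$ has \defn{step} $i$ and \defn{depth} $\dist(v,V(K_{i-1}))$. A \defn{level} is a non-empty set consisting of all vertices with a given step and depth. Each level has at most three vertices. Call a vertex or a level \defn{deep} if its depth is at least 5. The definition of depth gives the following.
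\begin{enumerate}[(1)]
\item Two vertices with the same step have distance at least the difference of their depths. Two deep vertices with different steps have distance at least 5.
\end{enumerate}

Let $J$ be the set of vertices of $K$ that are not deep (including the root) or have degree at least 3 in $K$. At most $12s+1$ vertices are not deep. In each step, add the vertical paths one at a time. Each path raises the degree of at most one existing vertex, and its new vertices have degree at most 2. The edges of the triangle affect three more vertices. So at most $6s$ vertices have degree at least 3, and $|J|\leq 18s+1$.

\defn{Mark} each level that contains a vertex at distance at most 2 from $J$. By (1), each vertex of $J$ is within distance 2 of at most five deep levels. So at most $4s+5(18s+1)$ levels are marked. Let $X_0$ consist of the root and the marked levels. Then $J\subseteq X_0$ and $|X_0|\leq 282s+16$. Moreover:
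\begin{enumerate}[(2)]
\item Let $w$ be in an unmarked level, and let $v\in V(K)$ with $\dist(v,w)\leq 2$. Then $v$ has degree at most 2 in $K$, it has the same step as $w$, and their depths differ by at most $\dist(v,w)$.
\end{enumerate}
Indeed, neither $v$ nor $w$ is in $J$, so both are deep and (1) applies.

A \defn{run} is a maximal sequence of unmarked levels with the same step and consecutive depths. The vertices of a run are covered by at most three paths of $K$ whose vertices all have degree at most 2 in $K$. So at most six faces of $K$ are incident with the run.

Divide each run into \defn{groups} of $3k$ consecutive levels, leaving fewer than $3k$ levels at the end. For a level $\lambda$ and a face $F$, let $n_F(\lambda)$ be the number of vertices in $V(F)$ with a neighbour in $\lambda$. Consider a group, and let $M$ be the set of its middle $k$ levels. For each face $F$, fewer than $k/7$ levels $\lambda\in M$ violate
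\[
n_F(\lambda)\leq \frac{7}{k}\sum_{\mu\in M}n_F(\mu),
\]
and none do if $F$ is not incident with the run. So some $\lambda\in M$ satisfies this inequality for every $F$. Choose one such level in each group, and call it a \defn{break}. Let $X_1$ be the union of the breaks, and let $W:=V(K)\setminus(X_0\cup X_1)$.

By (2), each neighbour in $V(K)$ of a vertex in a break lies in the same break or in $W$. This proves (a). By (1), each vertex of $G$ has neighbours in at most three unmarked levels. Summing the displayed inequality over all groups therefore gives at most $\frac{7}{k}\cdot 3|V(F)|\leq 21k$. This proves (b).

The breaks divide each run into \defn{blocks} of at most $5k$ consecutive levels. By (2), each component of $G[W]$ lies in one block, which proves (c). Finally, let $(x,w)$ be close. By (2), both vertices have degree at most 2 in $K$, they have the same step, and their depths differ by 1 or 2. So there are at most 12 choices of $w$ for a given $x$. If $w$ is in a given block, then $x$ is in one of the two levels before the block or one of the two levels after it. This leaves at most 12 choices of $x$, and proves (d).
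\end{proof}

Let $F$ be a face of a cellular skeleton $K$. Cutting $\Sigma$ along $K$ turns $F$ into a closed disc, in which a plane graph $G_F$ is drawn. Its interior vertices are those in $V(F)$. Its boundary has one \defn{copy} of a vertex $v\in V(K)$ for each occurrence of $v$ on the boundary walk of $F$. (If $K$ is a single vertex, take $G_F:=G$ with that vertex as the boundary.) Each edge of $G$ that lies in $F$ appears once in $G_F$. A vertex of degree at most 2 in $K$ has at most two copies, over all faces.

Inside a face, two colours suffice once a few vertices are set aside, even if the colours near the boundary are prescribed.

\begin{lem}\label{TwoColours}
Let $F$ be a face of a cellular skeleton $K$, and let $U\subseteq V(F)$. Suppose that each vertex of $U$ at distance at most $2$ from $V(K)$ has been assigned one of two colours $a$ and $b$. Then there is a set $S\subseteq U$ with $|S|\leq 11|U|/k$ such that $G[U\setminus S]$ has a colouring with $a$ and $b$ that agrees with the assignment and has clustering $k$.
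\end{lem}

\begin{proof}
Let $V_i$ be the set of vertices in $V(F)$ at distance $i$ from $V(K)$. This is also their distance in $G_F$ from the boundary. For $i\geq 3$, colour $U\cap V_i$ with $a$ if $i$ is odd and with $b$ if $i$ is even. Each monochromatic component of $G[U]$ lies in $V_i\cup V_{i+1}\cup V_{i+2}$ for some $i\geq 1$.

In $G_F$, contract the boundary and $V_1\cup\dots\cup V_{i-1}$ to one vertex, and delete $V_j$ for all $j>i+2$. The result is a planar graph of radius at most 3 that contains the component. By Lemma~\ref{Radius}, the component has treewidth at most 10. Now apply Lemma~\ref{Separator} to each monochromatic component.
\end{proof}

We would like to give colour 3 to the neighbours of $X$ and colour 1 to the neighbours of $W$. The difficulty is that a close pair may have many common neighbours. The next lemma resolves it. At the price of adding at most $2k$ vertices to colour 3, it seals most of the conflicts inside a set $P$ that sees only colours 1 and 3.

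\begin{lem}\label{Lens}
Let $H$ be a plane graph whose outer face is bounded by a $4$-cycle $(x,c,w,c')$, and let $L$ be the set of its other vertices. Then there are disjoint sets $A,P\subseteq L$ such that:
\begin{enumerate}[(a)]
\item $|A|\leq 2k$, and every vertex of $A$ is adjacent to $x$;
\item every neighbour of a vertex in $P$ lies in $P\cup A\cup\{x,w\}$;
\item at most $2|L|/k$ vertices of $L\setminus(A\cup P)$ are adjacent both to $x$ and to a vertex of $A\cup\{w\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $y_1,\dots,y_d$ be the neighbours of $x$ in $L$, in the order in which their edges leave $x$ between $xc$ and $xc'$. If none of them is adjacent to $w$, take $A=P=\emptyset$. Otherwise, let $\alpha_0$ be the least and $\beta_0$ the greatest index $j$ such that $y_j$ is adjacent to $w$.

Given $\beta_i$, let $C_i$ be the set of neighbours $y_j$ of $y_{\beta_i}$ with $j>\beta_i$. If $|C_i|\leq |L|/k$, stop and put $b:=i$. Otherwise, let $\beta_{i+1}$ be the greatest index of a vertex in $C_i$. For $i<b$ the indices of the vertices in $C_i$ lie in $(\beta_i,\beta_{i+1}]$, so these sets are pairwise disjoint. Hence the process stops with $b<k$. Symmetrically, working towards smaller indices, define $\alpha_0>\alpha_1>\dots>\alpha_a$ with $a<k$. Put
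\[
A:=\{y_{\alpha_0},\dots,y_{\alpha_a}\}\cup\{y_{\beta_0},\dots,y_{\beta_b}\}.
\]
Let $P$ be the union of the vertex sets of those components of $H[L\setminus A]$ that contain no neighbour of $c$ or $c'$. Then (a) and (b) hold.

For (c), let $y_j\notin A$. First suppose that $\alpha_a<j<\beta_b$. Then $j$ lies strictly between two consecutive terms of the sequence $\alpha_a,\dots,\alpha_0,\beta_0,\dots,\beta_b$. So $y_j$ is inside one of the cycles
\[
(x,y_{\alpha_{i+1}},y_{\alpha_i}),\qquad (x,y_{\alpha_0},w,y_{\beta_0}),\qquad (x,y_{\beta_i},y_{\beta_{i+1}}).
\]
This cycle has all its vertices in $A\cup\{x,w\}$, and $c$ and $c'$ are outside it. Hence $y_j\in P$.

Now suppose that $j>\beta_b$. By the choice of $\beta_0,\dots,\beta_b$, the vertex $y_j$ is not adjacent to $w$, nor to $y_{\beta_i}$ for any $i<b$. It is not adjacent to any $y_\ell$ with $\ell<\beta_0$, since the path $(x,y_{\beta_0},w)$ separates them. So if $y_j$ has a neighbour in $A\cup\{w\}$, then $y_j\in C_b$. There are at most $|L|/k$ such vertices. The case $j<\alpha_a$ is symmetric.
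\end{proof}

We can now build the colouring.

\begin{lem}\label{Main}
For every integer $k\geq 1$, the triangulation $G$ has a 3-colouring with clustering $O(k+n/k^2+g)$.
\end{lem}

\begin{proof}
Let $K$ be the skeleton given by Lemma~\ref{Skeleton} with $q=k^2$. It has $s\leq g+2n/k^2$ steps. Let $X_0,X_1,X,W$ be given by Lemma~\ref{SkeletonColouring}.

\medskip\noindent\emph{Lenses.}
A \defn{conflict} in a face $F$ is a pair $(\tilde x,\tilde w)$ of boundary vertices of $G_F$ that are copies of vertices $x\in X$ and $w\in W$ and have a common neighbour in $V(F)$. The pair $(x,w)$ is then close. By Lemma~\ref{SkeletonColouring}(d), each close pair gives rise to at most four conflicts.

Let $c_1,\dots,c_t$ be the common neighbours in $V(F)$ of $\tilde x$ and $\tilde w$. The paths $(\tilde x,c_i,\tilde w)$ cross the disc and are internally disjoint, so we may number them in order from one side to the other. Call $c_1$ and $c_t$ the \defn{ends} of the conflict. If $t\geq 2$, the cycle $(\tilde x,c_1,\tilde w,c_t)$ bounds a closed disc $\Lambda$, which we call the \defn{lens} of the conflict. It meets the boundary of $G_F$ only in $\tilde x$ and $\tilde w$. Let $L_\Lambda$ be the set of vertices in the interior of $\Lambda$. Then $L_\Lambda$ contains $c_2,\dots,c_{t-1}$, and its only neighbours in $V(K)$ are $x$ and $w$.

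We claim that the lens $\Lambda'$ of any other conflict in $F$ is disjoint from the interior of $\Lambda$. An end of the other conflict has a boundary neighbour different from $\tilde x$ and $\tilde w$, so it is not in $L_\Lambda$. Thus no vertex of the boundary cycle of $\Lambda'$ is in the interior of $\Lambda$. No edge of that cycle is in the interior of $\Lambda$ either, since such an edge would join a vertex of $\{\tilde x,\tilde w\}$ to a vertex of $\{c_1,c_t\}$, and $G$ is simple. The same holds with $\Lambda$ and $\Lambda'$ exchanged. Since $\Lambda\neq\Lambda'$, the claim follows. In particular, the sets $L_\Lambda$ are pairwise disjoint and pairwise non-adjacent.

Apply Lemma~\ref{Lens} to the part of $G_F$ in each lens $\Lambda$, to obtain sets $A_\Lambda,P_\Lambda\subseteq L_\Lambda$. Let $W^+$ be the union of $W$ and all the sets $A_\Lambda$. By Lemma~\ref{Lens}(a), every neighbour of $W^+$ is at distance at most 2 from $V(K)$. For each face $F$, let $U_F$ be the set of vertices in $V(F)$ that lie in no set $A_\Lambda\cup P_\Lambda$. Let $B_F$ be the set of vertices in $U_F$ that have a neighbour in $X$ and a neighbour in $W^+$.

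\medskip\noindent\emph{The size of $B_F$.}
Let $v\in B_F$. If $v$ has a neighbour in $W$, then $v$ is a common neighbour for some conflict. If $v$ has a neighbour in some $A_\Lambda$, then $v$ lies in $\Lambda$. In either case, $v$ is an end of a conflict in $F$, or $v$ is one of the vertices counted by Lemma~\ref{Lens}(c) for a lens in $F$.

There are at most $2|V(F)|/k\leq 2k$ vertices of the second kind. By Lemma~\ref{SkeletonColouring}(d), at most $48|X_0|$ conflicts have $x\in X_0$, and each has at most two ends. By Lemma~\ref{SkeletonColouring}(b), the conflicts in $F$ with $x\in X_1$ have at most $21k$ ends in total. Therefore
\[
|B_F|\leq 96|X_0|+23k.
\]

\noindent\emph{The colouring.}
\begin{itemize}
\item Give colour 1 to $X$ and colour 3 to $W^+$.
\item For each lens $\Lambda$, apply Lemma~\ref{TwoColours} to $P_\Lambda$ with colours 1 and 2. Assign colour 2 to every vertex at distance at most 2 from $V(K)$. Give colour 3 to the set $S_\Lambda$ that the lemma sets aside.
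\item For each face $F$, apply Lemma~\ref{TwoColours} to $U_F\setminus B_F$ with colours 1 and 3. Assign colour 3 to every vertex with a neighbour in $X$, and colour 1 to every other vertex at distance at most 2 from $V(K)$. Give colour 2 to $B_F$ and to the set $S_F$ that the lemma sets aside.
\end{itemize}
Each face contains at most $k^2$ vertices, so $|S_\Lambda|\leq 11k$ and $|S_F|\leq 11k$. By construction and Lemma~\ref{Lens}(b):
\begin{enumerate}[(i)]
\item no vertex of colour 1 outside $X$ has a neighbour in $X$;
\item no vertex of colour 3 in a set $U_F$ has a neighbour in $W^+$;
\item each neighbour of a set $P_\Lambda$ lies in $P_\Lambda\cup A_\Lambda\cup V(K)$.
\end{enumerate}
Also, no edge joins vertices in different faces of $K$. It remains to bound the size of a monochromatic component $Q$.

Suppose that $Q$ has colour 1. If $Q$ meets $X$, then $Q$ lies in $X$ by (i), so it has at most $300(s+1)$ vertices by Lemma~\ref{SkeletonColouring}(a). Otherwise, by (iii), $Q$ lies in one set $P_\Lambda$ or one set $U_F$, so it has at most $k$ vertices.

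Suppose that $Q$ has colour 2. No vertex of $K$ or of a set $A_\Lambda$ has colour 2. By (iii), either $Q$ lies in one set $P_\Lambda$ and has at most $k$ vertices, or $Q$ lies in one set $B_F\cup S_F$ and has at most $96|X_0|+34k$ vertices.

Suppose that $Q$ has colour 3. If $Q$ meets a set $U_F$, then it lies in $U_F$ by (ii) and (iii), so it has at most $k$ vertices. Otherwise, $Q$ lies in the union of $W$ and the sets $A_\Lambda\cup S_\Lambda$. These sets have at most $13k$ vertices each. They are pairwise non-adjacent, and each is adjacent to at most one vertex of $W$, namely the vertex $w$ of its conflict. So $Q$ lies in one of these sets, or in a component of $G[W]$ together with the sets attached to that component. By Lemma~\ref{SkeletonColouring}(c) and (d), $Q$ has at most $15k+4\cdot 144\cdot 13k$ vertices.

In every case $Q$ has $O(k+s)$ vertices, as required.
\end{proof}

The upper bounds follow by passing to a triangulation.

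\begin{proof}[Proof of Theorems~\ref{Planar} and~\ref{Surface}]
Let $G_0$ be an $n$-vertex graph of Euler genus $g$. Components can be coloured separately, so we may assume that $G_0$ is connected and $n\geq 3$. Then $G_0$ has a cellular embedding in a surface of Euler genus $g$, and it has $O(n+g)$ edges.

Consider each face, with boundary walk $(v_1,\dots,v_\ell)$, say. Draw a new cycle $(u_1,\dots,u_\ell)$ inside the face, and join each $u_i$ to $v_i$ and $v_{i+1}$, with indices modulo $\ell$. Then add a new vertex adjacent to $u_1,\dots,u_\ell$. The result is a simple triangulation $G\supseteq G_0$ of the same surface, with $N=O(n+g)$ vertices. By Lemma~\ref{Main} with $k=\lceil N^{1/3}\rceil$, the graph $G$ has a 3-colouring with clustering $O(N^{1/3}+g)=O(n^{1/3}+g)$. Restrict this colouring to $G_0$.
\end{proof}

We finish with the lower bounds. The first is due to \citet{KMRV97}; its proof is short, so we recall it.

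\begin{proof}[Proof of Theorem~\ref{PlanarLower}]
A \defn{fan} consists of a path and a \defn{centre} adjacent to every vertex of the path. Take $c$ disjoint fans whose paths have $c^2+c$ vertices, and add a vertex $v$ adjacent to all their vertices. Fans are outerplanar, so this graph is planar. It has $1+c(c^2+c+1)\leq 4c^3$ vertices.

Suppose that it has a 3-colouring with clustering $c$. At most $c-1$ other vertices have the colour of $v$, so some fan avoids that colour. At most $c-1$ vertices on the path of this fan have the colour of its centre. The remaining vertices of the path, at least $c^2+1$ of them, form at most $c$ subpaths of the third colour. One of these has more than $c$ vertices, a contradiction.
\end{proof}

The term $g$ comes from a standard random construction.

\begin{lem}\label{Expander}
For every integer $N\geq 100$ there is an $N$-vertex graph of Euler genus at most $100N$ in which every 3-colouring has a monochromatic component with at least $N/9$ vertices.
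\end{lem}

\begin{proof}
Choose each possible edge independently with probability $100/N$. By Markov's inequality, there are at most $100N$ edges with probability at least $1/2$. The probability that some two disjoint sets of at least $N/9$ vertices have no edge between them is at most $3^Ne^{-100N/81}<1/2$. So there is a graph with at most $100N$ edges and no such pair of sets. Its Euler genus is at most its number of edges.

In any 3-colouring, some colour class has at least $N/3$ vertices. Suppose that all its components have fewer than $N/9$ vertices. Then some union of them has at least $N/9$ and fewer than $2N/9$ vertices. This union and the rest of the class form a forbidden pair of sets, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{SurfaceLower}]
If $n\geq 4$, apply Theorem~\ref{PlanarLower} with $c=\lfloor (n/4)^{1/3}\rfloor$. If $g\geq 10^4$, apply Lemma~\ref{Expander} with $N=\lfloor g/100\rfloor\leq n$. Add isolated vertices so that each graph has exactly $n$ vertices. These graphs have Euler genus at most $g$, and they force clustering $\Omega(n^{1/3})$ and $\Omega(g)$ respectively. For smaller $n$ or $g$, the corresponding bound holds because every colouring has a component with at least one vertex. Taking the better of the two graphs proves the theorem.
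\end{proof}

\end{document}
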